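\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pa}{\partial}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}

\title{Orthogonal and Symplectic Matrix Integrals\\
Exhaust the Coupled KP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orthogonal and symplectic matrix integrals are known to solve the coupled KP
hierarchy. The converse is proved: every normalized formal $\tau$-function is a
limit of orthogonal integrals, and also of symplectic integrals, with complex
weights. The first identity, valid for all polynomial potentials, that does not
follow from the hierarchy has order $2N+1$ for the orthogonal integral with $2N$
eigenvalues. For the symplectic integral with $N$ eigenvalues, its order is the
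integer nearest to $2\sqrt N$ or the next one. Neither integral satisfies an
analogue of the Toda equation.
\end{abstract}
\bigskip

Many matrix models are studied through the soliton equations that their
partition functions satisfy. Knowing that a partition function is a
$\tau$-function, however, does not tell us whether all of its equations have been
found. The model may belong to a reduction of the hierarchy, and the additional
equations of a reduction are often the most useful ones.

Our objects are the eigenvalue integrals
\begin{equation}
Z_N^{(\beta)}\{t\}=\frac1{N!}\int_{\mathbb R^N}
\prod_{j<k}|x_j-x_k|^\beta\prod_{i=1}^N \ee^{\eta(x_i,t)}w(x_i)\,\dd x_i,
\qquad \eta(x,t)=\sum_{k\ge1}t_kx^k .
\label{Z}
\end{equation}
We speak of a \emph{polynomial potential} if $w=1$ and $\eta$ is a real
polynomial of even degree with negative leading coefficient. We speak of a
\emph{complex weight} if $w$ is a continuous complex function on $[1,2]$,
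extended by zero. The unitary integral is a KP $\tau$-function of a very special
kind, since it also obeys the Toda equation \cite{Mor}
\begin{equation}
Z_N^{(2)}\,\pa_{t_1}^2Z_N^{(2)}-\bigl(\pa_{t_1}Z_N^{(2)}\bigr)^2
=Z_{N+1}^{(2)}Z_{N-1}^{(2)} .
\label{Toda}
\end{equation}

Kakei \cite{Kakei} showed that the orthogonal and symplectic integrals solve the
coupled KP hierarchy of Hirota and Ohta \cite{HO}, also called the DKP hierarchy
\cite{JM}. The appropriate normalization is
\[
T_N(t)=Z_{2N}^{(1)}\{t\}\quad(\beta=1),\qquad
T_N(t)=Z_N^{(4)}\{2t\}\quad(\beta=4),
\]
with $T_0=1$ and $T_N=0$ for $N<0$. He left open the counterpart of
eq.~(\ref{Toda}). Adler, Horozov, Shiota and van Moerbeke developed the same
hierarchy as the Pfaff lattice, with its Lax form and Fay identities
\cite{AHvM,ASvM,AvM}. Van de Leur included odd sizes through the charged BKP
hierarchy \cite{vdL}. Later work treats further ensembles and times \cite{OST},
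related lattices and chains \cite{CHHL,BDM}, and hyperpfaffian ensembles
\cite{Sinclair}. These results pass from integrals to equations. We know of no
earlier converse, and of no proof that the list of equations is complete. The
question is most delicate for $\beta=4$. As for $\beta=2$, the integral then
depends on a single sequence of moments, so that a reduction might be expected.

To state our results, we write the hierarchy for a sequence
$\{\tau_n(t)\}_{n\in\mathbb Z}$ in its generating form \cite{ASvM,vdL}:
\begin{align}
\Res_z\Bigl[\,&z^{2n-2m-2}\ee^{\eta(z,t-t')}
\tau_n(t-[z^{-1}])\,\tau_{m+1}(t'+[z^{-1}])\nonumber\\
{}+{}&z^{2m-2n-2}\ee^{\eta(z,t'-t)}
\tau_{n+1}(t+[z^{-1}])\,\tau_m(t'-[z^{-1}])\Bigr]=0 .
\label{bil}
\end{align}
Here $[z]=(z,z^2/2,\ldots)$, and $\Res_z$ is the coefficient of $z^{-1}$. In
Hirota's notation, two of the lowest members are
\begin{subequations}\label{low}
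\begin{align}
&(D_1^4-4D_1D_3+3D_2^2)\,\tau_n\cdot\tau_n=24\,\tau_{n+1}\tau_{n-1},\\
&(D_1^3+2D_3+3D_1D_2)\,\tau_{n-1}\cdot\tau_n=0 .
\end{align}
\end{subequations}
We assign to $\pa_{t_{k_1}}\cdots\pa_{t_{k_l}}\tau_n$ ($l\ge0$) the \emph{order}
$k_1+\cdots+k_l+2n^2$.

Let $N$ and $E$ be positive integers. Consider a polynomial $\Phi$, of any
degree, in the derivatives of order at most $E$, each divided by $\tau_0$. Its
coefficients may be arbitrary functions of $N$ and of finitely many times. We
call $\Phi=0$ an \emph{identity of order at most $E$} if it holds for
$\tau_n=T_{N+n}$ and all polynomial potentials. We say that it \emph{follows from
the hierarchy} if $\Phi$ reduces to zero by the quadratic relations (\ref{wick})
below, which are part of eq.~(\ref{bil}). We shall prove three statements.

\medskip\noindent
(I) \emph{Let $\{\tau_n\}$ be any solution of eq.~(\ref{bil}) in formal power
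series with $\tau_0(0)=1$. Suppose that
\[
2N\ge E+1\quad(\beta=1),\qquad 2N\ge(E+1)^2\quad(\beta=4).
\]
Then there is a complex weight, with $T_N(0)\ne0$, for which
$\{T_{N+n}(t)/T_N(0)\}$ and $\{\tau_n(t)\}$ have the same derivatives of order at
most $E$ at $t=0$.}

\medskip\noindent
(II) \emph{Every identity of order at most $E$ follows from the hierarchy if
\[
E\le 2N\quad(\beta=1),\qquad E\le2\sqrt N-\tfrac12\quad(\beta=4).
\]
If $E\ge2N+1$ $(\beta=1)$ or $E\ge2\sqrt N+\frac12$ $(\beta=4)$, there is an
identity of order at most $E$ that is violated by some solution of the
hierarchy.}

\medskip\noindent
(III) \emph{In the first range of $E$ in (II), no nontrivial identity involves
only the derivatives $\pa_{t_1}^k\tau_n$ and $\pa_{t_1}^k\pa_{t_2}\tau_n$.
Moreover, the functions $\pa_{t_1}^kZ_M^{(1)}$, with $k\ge0$ and $M\ge1$ of either
parity, are algebraically independent.}

\medskip
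Each coefficient of eq.~(\ref{bil}) is a finite quadratic relation, so limits of
solutions are solutions. Thus (I) gives a characterization, for either value of
$\beta$: a sequence with $\tau_0(0)=1$ solves the coupled KP hierarchy \emph{if
and only if} it is a coefficientwise limit of normalized matrix integrals.
Statement (III) answers the question about eq.~(\ref{Toda}) in the negative.

We begin with the standard coordinates on the space of solutions. Expand in Schur
functions,
\[
\tau_n(t)=\tau_0(0)\sum_\lambda c_J\,s_\lambda(t),\qquad
J=\{\lambda_i-i+2n:\ i\ge1\}\,\triangle\,\mathbb Z_{<0},
\]
where $\triangle$ is the symmetric difference. The sets $J$ run over all finite
subsets of $\mathbb Z$ of even size, and $c_\emptyset=1$. The $c_J$ are related to
the normalized derivatives by an invertible linear map, under which $c_J$ has
order
\[
|\lambda|+2n^2=\sum_{a\in J}|a+\tfrac12| .
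\]
The same expansion can be made at any base point in place of $t=0$.

Under the boson-fermion correspondence, eq.~(\ref{bil}) becomes
$\sum_k(\psi_k\otimes\psi_k^*+\psi_k^*\otimes\psi_k)\,\tau\otimes\tau=0$, where
$\psi_k$ and $\psi_k^*$ fill and empty the site $k$ \cite{vdL}. For $a\in J$, its
component labelled by the two sets $\{a\}$ and $J\setminus\{a\}$ reads
\begin{equation}
c_J=\sum_{b\in J\setminus\{a\}}\pm\,c_{\{a,b\}}\,c_{J\setminus\{a,b\}} .
\label{wick}
\end{equation}
The signs do not depend on the solution and will play no role. Hence every $c_J$
of order at most $E$ is a universal polynomial in the \emph{pair coordinates}
$c_{ab}=c_{\{a,b\}}$, $a<b$, of order at most $E$. In order $e$ there are
$\lfloor e/2\rfloor$ \emph{upper} pairs ($0\le a<b$), $e$ \emph{mixed} pairs
($a<0\le b$) and $\lfloor e/2\rfloor$ \emph{lower} pairs ($a<b<0$). Their total
number up to order $E$ is
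\begin{equation}
D(E)=E^2+\lfloor E/2\rfloor .
\label{count}
\end{equation}

Next we recall the pfaffian solutions. Let $\omega$ be a skew form on
polynomials, and put $A_{ij}=\omega(x^i,x^j)$ and
$A_{ij}(t)=\omega(\ee^\eta x^i,\ee^\eta x^j)$. Then
\begin{equation}
P_M(t)=\Pf[A_{ij}(t)]_{0\le i,j<2M}
\label{pf}
\end{equation}
solves eq.~(\ref{bil}), with $P_0=1$ and $P_M=0$ for $M<0$ \cite{HO,ASvM,vdL}.
Split $A$ after its first $2N$ rows and columns,
\[
A=\begin{pmatrix}B&C\\-C^{\mathsf T}&B'\end{pmatrix},
\]
assume that $B$ is invertible, and take $\tau_n=P_{N+n}$. The minor summation
formula \cite{IW} gives
\begin{equation}
c_J=\Pf[A_{ij}]_{i,j\in I}\big/\Pf B,\qquad
I=\{0,\ldots,2N-1\}\,\triangle\,(J+2N),
\label{minor}
\end{equation}
and $c_J=0$ if $J+2N$ has a negative element. By Cramer's rule for pfaffians,
$c_{ab}$ is, up to a fixed sign, the $(2N+a,2N+b)$ entry of
\begin{equation}
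B'+C^{\mathsf T}B^{-1}C\ \ (\text{upper}),\qquad
B^{-1}C\ \ (\text{mixed}),\qquad B^{-1}\ \ (\text{lower}).
\label{pivot}
\end{equation}
Rows and columns keep their labels from $A$.

The integrals enter through de Bruijn's formulas \cite{Bruijn,Kakei}. Put
$\mu_j=\int x^jw(x)\,\dd x$. Then $T_M=P_M$, with
\begin{align}
A_{ij}&=\iint\sgn(y-x)\,x^iy^jw(x)w(y)\,\dd x\,\dd y &&(\beta=1),\label{A1}\\
A_{ij}&=(j-i)\,\mu_{i+j-1} &&(\beta=4).\label{A4}
\end{align}
Expanding at a polynomial potential amounts to taking $w=\ee^\eta$ in
eq.~(\ref{A1}) and $w=\ee^{2\eta}$ in eq.~(\ref{A4}).

Any identity extends to complex weights. To see this, fix the times
$t_1,\ldots,t_l$ ($l\ge1$) on which its coefficients depend, and clear the
denominator. We obtain a polynomial relation among finitely many moments. It holds
for
\[
\eta=\sum_{k\le l}t_kx^k+x^{l+1}g(x)-x^{2l}(2x-3)^{2q},
\]
where $g$ is any real polynomial and $q$ is large. As $q\to\infty$, dominated
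convergence cuts the weight off outside $[1,2]$. By Weierstrass' theorem, applied
to $g$, the relation then holds for every positive continuous weight on $[1,2]$.
For real continuous $f_1,f_2$, its value at $w=1+\xi_1f_1+\xi_2f_2$ is a
polynomial in $\xi_1,\xi_2$ that vanishes near the real origin. This polynomial is
therefore zero, which proves the claim.

In view of eq.~(\ref{wick}), our tasks are now as follows. For (I), we must show
that the $D(E)$ pair coordinates take all values as $w$ ranges over complex
weights. For the first half of (II), we must show that they are algebraically
independent functions of $w$.

We treat the orthogonal case first. We claim that, for every $K$, \emph{the numbers
$\mu_i$ and $A_{ij}$ in eq.~(\ref{A1}), with indices below $K$ and $i<j$, can be
prescribed arbitrarily.} This is akin to the Chow--Rashevskii theorem \cite{AS},
and we prove it directly.

For an open interval $U\subset[1,2]$, let $W_U$ be the space of smooth functions
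with compact support in $U$ and $\mu_0=\cdots=\mu_{K-1}=0$. Suppose that the
$K\times K$ matrices $A(w)$, $w\in W_U$, do not span all skew matrices. Then there
is an antisymmetric polynomial $F(x,y)\ne0$, of degree below $K$ in each variable,
such that the quadratic form with kernel $\sgn(y-x)F(x,y)$ vanishes on $W_U$. The
kernel is symmetric, so the associated bilinear form vanishes as well. Hence, for
$w\in W_U$, the function
\[
g(y)=\int\sgn(y-x)F(x,y)w(x)\,\dd x=2\int_{x<y}F(x,y)w(x)\,\dd x
\]
annihilates $W_U$ and is therefore a polynomial on $U$. It is zero near the left
end of $U$, so it is zero on $U$. Write $F=(y-x)^qF_1$ with
$F_1(y,y)\not\equiv0$, and differentiate $q+1$ times:
\[
q!\,F_1(y,y)\,w(y)+\int_{x<y}\pa_y^{q+1}F(x,y)\,w(x)\,\dd x=0 .
\]
Take a nonzero $w\in W_U$ supported in a closed interval on which
$F_1(y,y)\ne0$. This Volterra equation forces $w=0$, a contradiction.

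Now choose disjoint intervals $U_k$, $0\le k\le K(K-1)/2$. By the spanning
property, we can successively pick $w_k\in W_{U_k}$, $k\ge1$, so that the $A(w_k)$
form a basis of the skew matrices. Pick $w_0$ supported in $U_0$ with the
prescribed $\mu_i$. Every cross term in eq.~(\ref{A1}) is a product of two moments,
at least one of which is zero. Thus
\[
A\Bigl(w_0+\sum_{k\ge1}\xi_kw_k\Bigr)=A(w_0)+\sum_{k\ge1}\xi_k^2A(w_k),
\qquad \xi_k\in\mathbb C,
\]
while the $\mu_i$ are unchanged. The claim follows.

Consequently, finitely many entries of the three matrices (\ref{pivot}) can be
chosen freely, subject only to skew symmetry and to the invertibility of $B^{-1}$.
For $E\le2N$, every pair of order at most $E$ labels such an entry. The lower pairs
of order $e$ fill the $e$-th antidiagonal of $B^{-1}$, counted from the bottom
right corner. The main antidiagonal is $e=2N$. If we set all entries beyond it to
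zero, the matrix is invertible exactly when the entries on it are nonzero. For
$E<2N$ these entries are at our disposal, and (I) follows. For $E=2N$ we still
obtain a dense set of values, which gives the first half of (II).

By taking $N$ large, we also see that \emph{no nonzero polynomial in the pair
coordinates vanishes on all solutions.} On the other hand, eq.~(\ref{minor}) gives
the identity $c_{-2N-1,\,0}=0$, of order $2N+1$. This completes (I) and (II) for
$\beta=1$.

We turn to the symplectic case. Any finite list of moments is realized by a
polynomial weight on $[1,2]$, so the $\mu_j$ in eq.~(\ref{A4}) are free variables.
By eq.~(\ref{minor}), the pair coordinates of order at most $E$ are rational
functions of $\mu_0,\ldots,\mu_{4N+E-2}$. If $E\ge2\sqrt N+\frac12$, then
$4N\le E^2-E$ and
\[
4N+E-1<D(E).
\]
The pair coordinates are then algebraically dependent, which proves the second half
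of (II).

For the remaining assertions, whose hypotheses both imply $E<2N$, we expand around
the moments of the circular symplectic ensemble. Put
\[
u_s=\mu_{2N-2+s},\qquad
\phi_y=x^{\,y+N-1/2}\quad(y\in\mathbb Z+\tfrac12,\ y>-N),
\]
with $u_s=0$ for $s<2-2N$. Then
\[
\omega(\phi_y,\phi_z)=(z-y)\,u_{y+z}.
\]
We fix $u_0=1$ and regard the other variables, denoted collectively by $u$, as
small. Write $\omega=\omega_0+\omega_1$, where $\omega_0$ is the value at $u=0$.
The polynomials of degree below $2N$ form the space $V$ spanned by the $\phi_z$
with $|z|<N$, and $\omega_0$ is nondegenerate on $V$.

To a pair $a<b$ we attach two labels. Let $y=N+|a+\frac12|$ if $a\ge0$, and
$y=-N+|a+\frac12|$ if $a<0$. Define $y'$ from $b$ in the same way, and put
\[
h=y+y',\qquad d=(y'-y)/2 .
\]
The pairs with a common value of $h$ form a \emph{block}, whose size we denote by
$k_h$. For each order $e\le E$, the blocks are as follows; empty blocks are
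discarded.
\begin{center}
\begin{tabular}{llll}
type & $h$ & $k_h$ & values of $d$\\ \hline
lower & $e-2N$ & $\lfloor e/2\rfloor$ & $0<|d|<e/2$, distinct $d^2$\\
mixed & $e$ & $e$ & $|d-N|<e/2$, distinct, with mean $N$\\
upper & $e+2N$ & $\lfloor e/2\rfloor$ & $0<|d|<e/2$, distinct $d^2$
\end{tabular}
\end{center}
Since $E<2N$, these values of $h$ are distinct and nonzero.

Define $Q\in\phi_{y'}+V$ by requiring $\omega(f,Q)=\omega_0(f,\phi_{y'})$ for all
$f\in V$. Then
\begin{equation}
c_{ab}=\kappa_{ab}\,\omega_1(\phi_y,Q)
\label{cQ}
\end{equation}
with a nonzero constant $\kappa_{ab}$. Indeed, the coefficients of $Q$ in degrees
below $2N$ form the column $2N+b$ of $-B^{-1}C$ if $b\ge0$, and that of $2y'B^{-1}$
if $b<0$. For $a\ge0$, the entry in eq.~(\ref{pivot}) is $\omega(\phi_y,Q)$, and
$\omega_0(\phi_y,\cdot)=0$. For $a<0$, the entry is a constant multiple of the
coefficient of $x^{2N+a}=\phi_{-y}$ in $Q$, and hence of $\omega_0(\phi_y,Q)$. The
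latter equals $-\omega_1(\phi_y,Q)$, because $\phi_y\in V$ and $h\ne0$.

Taking $f=\phi_{-z}$ in the definition of $Q$, we find
\[
Q=\phi_{y'}-\sum_{|z|<N,\ z\ne y'}\frac{y'+z}{2z}\,u_{y'-z}\,\phi_z+O(u^2).
\]
We insert this in eq.~(\ref{cQ}) and put $r=y+z$, $s=y'-z$ and $p=r-h/2$. Then
$z=d+p$ and $(y'+z)(z-y)=4dz-rs$. Writing $\hat c_{h,d}=c_{ab}/\kappa_{ab}$, we
arrive at
\begin{equation}
\hat c_{h,d}=2d\,u_h+\sum_{\substack{r+s=h,\ rs\ne0\\ |d+p|<N}}
\left(\frac{rs}{2(d+p)}-2d\right)u_ru_s+O(u^3).
\label{Taylor}
\end{equation}
The linear term supplies only one direction in each block. The other directions
will come from the quadratic term. For $r\ne0,h$, write
\[
\frac{\pa\hat c_{h,d}}{\pa u_r}=H_h(d,r)\,u_{h-r}+O(u^2).
\]
We introduce two sets of integers, neither of which contains a block label $h$:
\[
I_-=\{r:\ E-2N<r<0\},\qquad I_+=\{r:\ E<r<2N\}.
\]
A family of $k_h-1$ indices $r_j$ is called \emph{admissible} for the block $h$ if
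the numbers $|p_j|=|r_j-h/2|$ are distinct and the following holds. For a lower
block, all $r_j$ lie in $I_-$. For an upper block, all lie in $I_+$. For a mixed
block, all lie in $I_-\cup I_+$ and $\sum_j|p_j|\le(e-1)N$.

\medskip\noindent
$(*)$ \emph{For an admissible family, the $k_h\times k_h$ matrix with rows indexed
by $d$ and with columns $2d$, $H_h(d,r_1),\ldots,H_h(d,r_{k_h-1})$ is invertible.}

\medskip
To prove this, note that $H_h(d,r)$ collects the terms of eq.~(\ref{Taylor}) with
parameters $p$ and $-p$. In a lower or upper block, $|p|<N-e/2$. Both terms are
therefore present, and
\[
H_h(d,r)=\frac{rs\,d}{d^2-p^2}-4d .
\]
A linear relation among the columns gives a function
$\gamma_0+\sum_j\gamma_j/(X-p_j^2)$ that vanishes at the $k_h$ distinct points
$X=d^2$. Its numerator has degree below $k_h$, so all the $\gamma_j$ are zero.

In a mixed block, $e/2<|p|<2N-e/2$. Thus $d+|p|>N$ and $\bigl|d-|p|\bigr|<N$. Just
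one term is present, and
\[
H_h(d,r)=\frac{rs}{2(d-|p|)}-2d .
\]
A linear relation now gives a function $\gamma_0X+\sum_j\gamma_j/(X-|p_j|)$ that
vanishes at the $e$ points $X=d$. Its numerator is $\gamma_0X\prod_j(X-|p_j|)$ plus
a polynomial of degree at most $e-2$. If $\gamma_0\ne0$, the sum of its roots gives
$eN=\sum_j|p_j|$, contrary to admissibility. If $\gamma_0=0$, the numerator has too
many roots and is zero. Since $rs\ne0$, the relation is trivial in all cases, and
$(*)$ is proved.

Suppose now that $E\le2\sqrt N-\frac12$. Since $E^2+E$ is even, this means
$4N\ge E^2+E+2$. We choose disjoint admissible families for all the blocks. The
lower blocks together need
\[
R=\sum_{e=2}^E\bigl(\lfloor e/2\rfloor-1\bigr)=\lfloor E^2/4\rfloor-E+1\le N-E
\]
indices, and so do the upper blocks. The mixed blocks need $E(E-1)/2$ indices. We
divide them into those with $e\le e_0$, which need $M_1$ indices, and the rest,
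which need $M_2$. Successive choices of $e_0$ change $M_1$ by at most $E-1$, so we
can arrange that
\[
M_1,\,M_2\le\frac{E(E-1)}4+\frac{E-1}2\le N-1 .
\]
Take the integers in the four disjoint intervals
\begin{gather*}
[E-2N+1,\ E-2N+R],\qquad[-M_1,\ -1],\\
[E+1,\ E+M_2],\qquad[2N-R,\ 2N-1].
\end{gather*}
Distribute them in increasing order among the blocks, taken in increasing order of
$h$, giving $k_h-1$ of them to the block $h$.

Each block receives consecutive integers on one side of $h/2$, so its $|p_j|$ are
distinct. A mixed block with $2\le e\le e_0$ receives $e-1$ consecutive integers not
less than $-M_1$. The mean of its $|p_j|$ is then at most $M_1+1\le N$. A mixed block
with $e>e_0$, $e\ge2$, receives integers not exceeding $M_2+e$, because each later
mixed block takes at least one. The mean is then at most $M_2+1\le N$. All the
families are thus admissible.

Consider the Jacobian determinant of the $D(E)$ functions $\hat c_{h,d}$ with
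respect to the variables $u_h$ and the chosen $u_r$. Evaluate it at
$u=\varepsilon\nu$, where the $\nu_s$ are indeterminates. Divide each column $r$ by
$\varepsilon$, and let $\varepsilon\to0$. In the limit, the column $h$ has entries
$2d$ in the block $h$ and zero elsewhere. The column $r$ has entries
$H_h(d,r)\,\nu_{h-r}$ in each block $h$.

The Laplace expansion along the blocks is a sum over the assignments
$r\mapsto h(r)$ that give $k_h-1$ columns to each block. The term of an assignment
is, up to sign, a product of one numerical minor per block and the monomial
$\prod_r\nu_{h(r)-r}$. This monomial determines
\[
\sum_r\bigl(h(r)-r\bigr)^2=\text{const}-2\sum_r r\,h(r).
\]
By the rearrangement inequality, this sum is minimal only for the nondecreasing
assignment, which is the one constructed above. Its monomial therefore occurs just
once, and its coefficient is nonzero by $(*)$. The Jacobian is not identically zero,
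so the pair coordinates are algebraically independent. This completes (II).

To reach every value, as (I) requires, we construct a regular zero of the quadratic
part of eq.~(\ref{Taylor}). The use of such zeros is a standard device of control
theory \cite{AS}. Suppose that $2N\ge(E+1)^2$, and put
\[
L=E+1,\qquad \ell=\lfloor E/2\rfloor,\qquad
S=\{\pm L,\pm2L,\ldots,\pm\ell L\}.
\]
Then $2\ell L<2N-E$. Every block label, and every difference of two distinct labels,
has modulus either in $[1,E]$ or at least $2N-E$. Hence
\begin{equation}
h\notin S,\qquad h\notin S+S,\qquad h-h'\notin S+S\quad(h\ne h').
\label{nonres}
\end{equation}
For each block take $k_h-1$ indices of the form $r=h-s$ with $s\in S$. We use
negative $s$ for lower blocks, positive $s$ for upper blocks, and either sign for
mixed blocks. There are enough of them, since $e-1\le2\ell$, and they lie in the
required sets $I_\pm$. For lower and upper blocks, the numbers $|p|=|h|/2-|s|$ are
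distinct. For mixed blocks, the numbers $|p|=|s|\pm e/2$ are distinct because $e<L$,
and they are less than $N$. These families are therefore admissible, and they are
disjoint by eq.~(\ref{nonres}).

Let $\nu$ be the indicator function of $S$. Let $v'$ be a vector supported on the
chosen indices, and $v''$ a vector supported on the block labels. Put
\[
u=\varepsilon(\nu+v')+\varepsilon^2v'' .
\]
By eq.~(\ref{Taylor}), the map $G(v',v'',\varepsilon)=\varepsilon^{-2}\hat c(u)$ is
analytic near the origin. It vanishes there, because $h\notin S+S$. If $r$ was chosen
for the block $h$, then $\nu_{h-r}=1$, while $\nu_{h'-r}=0$ for $h'\ne h$ by
eq.~(\ref{nonres}). The derivative of $G$ in $(v',v'')$ at the origin is thus block
diagonal, and it is invertible by $(*)$. Apply the inverse function theorem to
$(G,\varepsilon)$, and fix a small $\varepsilon\ne0$. It follows that the pair
coordinates take all values in a neighbourhood of zero.

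Finally, make the substitution $\mu_j\to\rho^{\,j-4N+2}\mu_j$. It multiplies $A_{ij}$
by $\rho^{(i-2N+1/2)+(j-2N+1/2)}$. By eq.~(\ref{minor}), it multiplies a coordinate of
order $e$ by $\rho^e$. Since $e\ge1$, the dilates of the neighbourhood cover
$\mathbb C^{D(E)}$. This completes (I).

It remains to prove (III). Consider eq.~(\ref{pf}) for an arbitrary skew form, and
set $t_2=t_3=\cdots=0$ after differentiation. Identify $A_{ij}$ with $x^iy^j-x^jy^i$,
so that $\pa_{t_1}$ acts as multiplication by $x+y$. The products
$(y-x)(xy)^k(x+y)^q$ form a basis of the antisymmetric polynomials. Hence the power
series $b_k(t_1)=A_{k,k+1}(t_1)$ can be prescribed arbitrarily, and $A_{ij}(t_1)$ is a
linear combination of derivatives of the $b_k$ with $2k+1\le i+j$. The function
$\frac12(\pa_{t_1}^2-\pa_{t_2})P_M$ is the Schur coefficient for $\lambda=(1,1)$, that
is, the pfaffian with indices $0,\ldots,2M-3,2M-1,2M$. Therefore
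\begin{align*}
P_M&=P_{M-1}\,b_{2M-2}+\cdots,\\
\tfrac12(\pa_{t_1}^2-\pa_{t_2})P_M&=P_{M-1}\,b_{2M-1}+\cdots,
\end{align*}
where the dots involve only the $b_k$ of smaller index and their derivatives. Solving
successively for $b_0,b_1,\ldots$, we can prescribe $P_M$ and $\pa_{t_2}P_M$, for all
$M\ge1$, as arbitrary series in $t_1$ with $P_M(0)\ne0$. Now take $\tau_n=P_{M+n}$ with
$M$ large. We see that no nontrivial relation among the derivatives listed in (III)
follows from the hierarchy. Together with (II), this proves the first assertion.

For odd $M$, the integral $Z_M^{(1)}$ is the pfaffian of $[A_{ij}(t)]_{0\le i,j<M}$
bordered by the last column $(\pa_{t_1}^iZ_1^{(1)})_{i<M}$ \cite{Bruijn,vdL}. For all
$M\ge2$, we thus have
\[
Z_M^{(1)}=Z_{M-2}^{(1)}\,b_{M-2}+\cdots,
\]
where the dots involve only $Z_1^{(1)}$, the $b_k$ with $k<M-2$, and their
derivatives. We have shown that finitely many $\mu_i$ and $A_{ij}$ can be chosen
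freely. The same triangular argument therefore prescribes any finite set of
$t_1$-derivatives of the $Z_M^{(1)}$, as long as the values $Z_M^{(1)}\{0\}$ are
nonzero. Since relations for polynomial potentials extend to complex weights, the
second assertion follows.

To summarize, an identity of fixed order that holds for infinitely many sizes is, for
$\beta=1$ and for $\beta=4$, a consequence of the coupled KP hierarchy. In particular,
there is no closed equation of fixed order in $N$ and $t_1$ alone, even with
coefficients depending on $N$. The restriction to one $t_2$-derivative in (III) is
necessary, since eliminating $t_3$ from eqs.~(\ref{low}) gives an equation containing
$\pa_{t_2}^2$. Our results do not concern the Virasoro constraints, which involve
infinitely many times, or equations valid only for special potentials. The weights in
(I) cannot always be positive, because positivity forces $\pa_{t_1}^2\log T_N>0$.

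Two quantitative questions remain for $\beta=4$. Statement (II) leaves one value of $E$
undecided for each $N$, namely the integer nearest to $2\sqrt N$. Also, (I) uses about
$E^2/2$ eigenvalues, whereas eq.~(\ref{count}) shows only that about $E^2/4$ are
necessary.

\end{document}
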